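\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\newcommand\Gt{\widetilde{G}_2}
\newcommand\SL{\mathrm{SL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Buildings of infinite combinatorial dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the combinatorial dimension of affine buildings, that is, the
dimension of their injective hulls. We construct a thick, locally finite
building of type $\Gt$ which has infinite combinatorial dimension for every
unbounded metric determined by the Weyl distance. In particular, its chamber
graph and its $1$-skeleton have infinite combinatorial dimension, which
disproves a conjecture of Haettel and Osajda. We also show that no thick,
locally finite building of any other irreducible affine type fails for all
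such metrics. As a further consequence, we obtain a Weyl-transitive building
which has no unbounded equivariant map to a space of finite combinatorial
dimension.
\end{abstract}
\maketitle

\section{Introduction}

Every metric space is contained in a smallest injective metric space, known
as its injective hull or tight span \cite{Isbell,Dress}. The dimension of the
hull is called the \emph{combinatorial dimension} of the space. When it is
finite, it can serve as a substitute for non-positive curvature in the study
of group actions \cite{Lang,DL}. For example, Haettel and Osajda \cite{HO}
proved that if a finitely generated group acts on a graph of finite
combinatorial dimension, and each of its elements has bounded orbits, then the
whole group has bounded orbits.

In this paper, we consider their conjecture that all buildings have finite
combinatorial dimension \cite[Conjecture D]{HO}. The strongest results in its
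favour that we know concern the affine buildings of types $\widetilde A$,
$\widetilde B$, $\widetilde C$ and $\widetilde D$. By work of Hirai
\cite{Hirai}, of Chalopin, Chepoi, Hirai and Osajda \cite{CCHO} and of Haettel
\cite{Haettel22,Haettel24}, these embed in finite-dimensional injective
spaces, once they are given a suitable metric. The conjecture does not
prescribe a metric, so a convincing counterexample must allow for this freedom.
We therefore work with the class of all metrics in which the distance between
two chambers depends only on their Weyl distance. We call these \emph{Weyl
metrics}.

The rest of the article has six sections. Section~2 fixes our conventions on
buildings. In Section~3 we recall Dress's criterion for combinatorial
dimension, and extend the positive results above to the thick, locally finite
buildings of every irreducible affine type other than $\Gt$. Section~4 reduces
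the construction of a counterexample of type $\Gt$ to a problem about the
generalised hexagon at infinity, which no longer involves a choice of metric.

Sections~5 and~6 provide the tools to solve that problem. The first adapts
Ronan's free construction of buildings \cite{Ronan86}, so that part of a given
building can be retained while chosen vertex links are reglued. The second
describes two projective planes in the boundary of the Bruhat--Tits building
of $G_2$ in characteristic $3$. The points of either plane are at mutual
distance $2\pi/3$, and regluing allows us to make selected pairs of them
opposite.

Section~7 contains our main results. We obtain a building of type $\Gt$, with
four chambers on each panel, for which every unbounded Weyl metric has infinite
combinatorial dimension (Theorem~\ref{thm_main}). This disproves the
conjecture, even for thick, locally finite buildings of dimension two. We then
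embed our example in a countable building whose automorphism group is so large
that every invariant metric is a Weyl metric (Theorem~\ref{thm_transitive}).

Our examples show that the theorem of Haettel and Osajda cannot be applied to
all buildings in the way they proposed. They do not contradict the fixed point
property which motivated the conjecture; for two-dimensional buildings this was
proved by other means in \cite{NOP}. It remains natural to ask which
non-affine buildings have a suitable metric of finite combinatorial dimension,
and whether a counterexample can admit a cocompact lattice. We do not answer
these questions here.

\section{Preliminaries}

We refer to \cite{AB,Ronan} for buildings and to \cite{BH} for CAT(0) spaces.
Let $(W,S)$ be a Coxeter system with length function $\ell$, and let $\Delta$
be a building of this type. We write $\delta(x,y) \in W$ for the Weyl distance
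between chambers $x$ and $y$, so that $\ell(\delta(x,y))$ is their
\emph{gallery distance}. Automorphisms are assumed to preserve types, and we
always use the complete system of apartments. An affine building carries its
usual CAT(0) metric.

A set of chambers is \emph{convex} if it contains every minimal gallery
between two of its members. It is \emph{star-shaped about} a chamber $c$ if it
contains every minimal gallery from $c$ to one of its members. Thus a union of
convex sets containing $c$ is star-shaped about $c$. We often identify a set of
chambers with the subcomplex which they span.

\begin{lemma}\label{lem_convex}
Let $\Delta$ and $\Delta'$ be affine buildings of the same type, and let $Y$ be
a convex set of chambers of $\Delta$. Let $\iota$ be an injective map from $Y$
to the chambers of $\Delta'$ which preserves $s$-adjacency for every $s \in S$.
Then $\iota$ preserves Weyl distance. If $Y$ lies in an apartment, then $\iota$
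maps it isometrically into an apartment.
\end{lemma}

\begin{proof}
A minimal gallery in $Y$ has reduced type, and its image is a gallery of the
same type. A gallery whose type is a reduced word for $w$ joins chambers at Weyl
distance $w$, which gives the first claim. The second follows because a set of
chambers with the same Weyl distances as a subset of an apartment lies in an
apartment \cite[Theorem 5.73]{AB}.
\end{proof}

The Coxeter group of type $\Gt$ is generated by the reflections in the sides of
a Euclidean triangle with angles $\pi/2$, $\pi/3$ and $\pi/6$. We write $\Sigma$
for the plane tiled by the images of this triangle, and $o$ for a vertex of
angle $\pi/6$, which we take as the origin. Then $W = \Lambda \rtimes W_0$,
where $\Lambda \cong \mathbb{Z}^2$ is the group of translations in $W$, and
$W_0$ is the stabiliser of $o$. The walls through $o$ determine twelve
directions. These alternate between two $W_0$-orbits, which we call the two
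\emph{classes} of directions.

A \emph{generalised $m$-gon} is a bipartite graph of diameter $m$ and girth $2m$
in which every vertex has valency at least $2$. Two vertices are \emph{opposite}
if their distance is $m$, and two edges are opposite if their gallery distance
is $m$. In a building of type $\Gt$, the link of a vertex of angle $\pi/m$ is a
generalised $m$-gon, whose edges are the chambers containing that vertex. We
shall use the following converse.

\begin{theorem}\label{thm_local}\cite{Tits81}, \cite[Chapter 4]{Ronan}.
Let $C$ be a connected chamber system over the generating set $S$ of type $\Gt$.
Suppose that each $\{s,t\}$-residue is a generalised $m$-gon, where $m$ is the
order of $st$. If $C$ is simply $2$-connected (equivalently, if its geometric
realisation is simply connected) then $C$ is a building.
\end{theorem}

The boundary $\partial\Delta$ of a building of type $\Gt$ is a generalised
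hexagon. Its edges have length $\pi/6$ in the Tits metric, which we denote by
$\angle$, and its two types of vertex correspond to the two classes of
directions. It also carries the cone topology, to which all topological
statements about $\partial\Delta$ will refer.

\begin{lemma}\label{lem_eight}
Every vertex of a thick generalised hexagon is the start of an embedded path of
length $8$ whose ends are opposite.
\end{lemma}

\begin{proof}
Take a path $v_0, \dots, v_7$ without backtracking. Then $v_6$ is opposite
$v_0$, so $v_7$ is at distance $5$ from $v_0$. Exactly one neighbour of $v_7$ is
at distance $4$ from $v_0$, and the others are opposite $v_0$. By thickness, we
may choose one of the latter, $v_8$ say, different from $v_6$. The path is
embedded because the girth is $12$.
\end{proof}

\section{Dimension, matchings and Weyl metrics}

A metric space is \emph{injective} if every family of closed balls $B(x_i,r_i)$
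with $d(x_i,x_j) \leq r_i+r_j$ for all $i,j$ has a common point. The injective
hull of a finite metric space is a polyhedral complex. The \emph{combinatorial
dimension} of a metric space is the supremum of the dimensions of the hulls of
its finite subsets. In particular, every subset of an injective polyhedral
complex of finite dimension has finite combinatorial dimension. For a
pseudometric, we first identify points at distance zero.

\begin{theorem}\label{thm_dress}\cite{Dress}, \cite[Theorem 4.1]{DL}.
A metric space has combinatorial dimension less than $n$ if and only if the
following holds. For every subset $Z$ of cardinality $2n$ and every
fixed-point-free involution $i$ of $Z$, there is a fixed-point-free bijection
$\sigma \neq i$ of $Z$ with
$$\sum_{z \in Z} d(z,i(z)) \leq \sum_{z \in Z} d(z,\sigma(z)).$$
\end{theorem}

Let $n \geq 2$. We say that points $z_{\pm1}, \dots, z_{\pm n}$ of a pseudometric
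space form a \emph{dominant matching of size $n$} if $a \mapsto -a$ is the
unique fixed-point-free permutation $\sigma$ of the indices which maximises
$\sum_a d(z_a,z_{\sigma(a)})$. This is an analogue, for distance matrices, of
tropical non-singularity \cite{DSS}.

\begin{corollary}\label{cor_matching}
A pseudometric space containing a dominant matching of size $n$ has
combinatorial dimension at least $n$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm_dress}, it suffices to check that the points are at positive
distance from each other. If $d(z_a,z_b)=0$ with $b \neq \pm a$, then exchanging
$a$ and $b$ gives another maximising involution. If $d(z_a,z_{-a})=0$, choose
$b \neq \pm a$ and pair $a$ with $b$ and $-a$ with $-b$. By the triangle
inequality, this does not decrease the sum.
\end{proof}

A \emph{Weyl metric} on a building is a pseudometric on its chambers of the form
$$d(x,y) = \varphi(\delta(x,y))$$
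for some function $\varphi : W \to \mathbb{R}$. By the triangle inequality, it is
bounded above by a multiple of the gallery distance.

The gallery distance is itself a Weyl metric. For other examples, suppose that
$\Delta$ is thick and $W$ is infinite. Consider a connected graph whose vertices
are the simplices of $\Delta$ of certain types, two being joined when their
relative position belongs to a given finite set. We call this a \emph{Weyl
graph}. The chamber graph, the $1$-skeleton and the usual thickenings are Weyl
graphs. The existence of a chamber $z$ with $\delta(x,z)=w$ and $\delta(y,z)=w'$
depends only on $w$, $w'$ and $\delta(x,y)$, as one sees by induction on
$\ell(w')$. Hence distances in a Weyl graph depend only on relative position. By
sending each chamber to its face of a fixed type occurring in the graph, we
obtain an unbounded Weyl metric, whose combinatorial dimension is at most that
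of the graph.

We next record the cases in which a good Weyl metric exists. The classical types
are contained in the work cited in the introduction.

\begin{theorem}\label{thm_positive}
Let $\Delta$ be a thick, locally finite building of irreducible affine type.
Suppose either that the type is not $\Gt$, or that $\Delta$ is the Bruhat--Tits
building of a simple algebraic group over a local field. Then $\Delta$ has a Weyl
metric of finite combinatorial dimension which is quasi-isometric to the gallery
distance.
\end{theorem}

\begin{proof}
The piecewise $\ell^\infty$ metric is injective on $\Delta$ in types
$\widetilde B$, $\widetilde C$ and $\widetilde D$, and on the extended building
$\Delta \times \mathbb{R}$ in type $\widetilde A$ \cite{Haettel24}. On each
apartment it is given by a norm invariant under the Weyl group. Its restriction
to the barycentres of the chambers of $\Delta$ has the required properties.

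The remaining types other than $\Gt$ have dimension at least four. By the
classification of affine buildings \cite[Chapter 28]{Weiss}, we may therefore
assume that $\Delta$ is the building of a simply connected simple group
$\mathbf{G}$ over a non-archimedean local field $K$. Choose a faithful
representation of $\mathbf{G}$ in $\mathrm{GL}_N$. The stabiliser in
$\mathbf{G}(K)$ of a chamber $c$ is compact, so it preserves a lattice in $K^N$,
and hence fixes a point $p$ of the extended building of $\mathrm{GL}_N(K)$. Put
$$d(gc,hc) = d_\infty(gp,hp) \qquad (g,h \in \mathbf{G}(K)),$$
where $d_\infty$ is the piecewise $\ell^\infty$ metric. This has finite
combinatorial dimension by the first paragraph. It is a Weyl metric by the
Bruhat decomposition.

For $z$ in a maximal split torus, $d(c,zc)$ differs by a bounded amount from a
constant multiple of $\max_\chi \bigl|\log|\chi(z)|\bigr|$, where $\chi$ ranges
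over the weights of the representation. These weights span the dual of the
apartment, on which the torus acts cocompactly. Thus $d$ is quasi-isometric to
the gallery distance.
\end{proof}

\section{A reduction to the hexagon at infinity}

From now on, all buildings have type $\Gt$. By an \emph{antipodal family} in
$\partial\Delta$ we mean a family of vertices $\xi_a$, all of the same class and
indexed by the non-zero integers, such that
$$\angle(\xi_a,\xi_{-a}) = \pi \qquad \text{and} \qquad
\angle(\xi_a,\xi_b) \leq 2\pi/3 \ \text{ for } b \neq -a.$$
In this section we show that two such families suffice to deal with all Weyl
metrics at once.

\begin{theorem}\label{thm_reduction}
Suppose that $\partial\Delta$ contains an antipodal family of each class. Then
every unbounded Weyl metric on $\Delta$ has infinite combinatorial dimension.
\end{theorem}

\begin{proof}
Let $d = \varphi \circ \delta$ be an unbounded Weyl metric, and fix $n \geq 2$.
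We shall find a dominant matching of size $n$. Let $c$ be the fundamental chamber
of $\Sigma$. The function $\varphi$ is symmetric and subadditive on $W$, so
$$N(\lambda) = \lim_{r \to \infty} \varphi(r\lambda)/r
\qquad (\lambda \in \Lambda)$$
exists and extends to a seminorm on $\Sigma$. Conjugation by $w$ changes
$\varphi$ by at most $2\varphi(w)$, so $N$ is invariant under $W_0$.

Suppose first that $N \neq 0$. On unit vectors in the twelve wall directions, $N$
is constant on each class. Let $\kappa > 0$ be the larger of the two values, and
choose a class on which it is attained. Let $(\xi_a)$ be an antipodal family of
this class, and let $u \in \Lambda$ be a non-zero vector of the same class. For
each $a$, fix a ray tending to $\xi_a$. For a positive integer $r$, let $z_a(r)$
be a chamber containing the point at distance $r|u|$ along this ray.

Given $a$ and $b$, choose an apartment with $\xi_a$ and $\xi_b$ in its boundary,
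and identify it with $\Sigma$, preserving types. Then $\xi_a$ and $\xi_b$ are the
directions of vectors $u',u'' \in W_0u$. Since asymptotic rays stay a bounded
distance apart, $z_a(r)$ and $z_b(r)$ are at bounded gallery distance from
$c+ru'$ and $c+ru''$ respectively. It follows that
$$d(z_a(r),z_b(r))/r \longrightarrow N(u'-u'').$$
If $b=-a$, the limit is $2\kappa|u|$. Otherwise, the angle between $u'$ and $u''$
is $0$, $\pi/3$ or $2\pi/3$. Then $u'-u''$ is parallel to a wall and has length at
most $\sqrt3\,|u|$, so the limit is at most $\sqrt3\,\kappa|u|$. For large $r$,
each of the chambers $z_a(r)$ with $1 \leq |a| \leq n$ is therefore strictly
further from $z_{-a}(r)$ than from any of the others. These chambers form a
dominant matching.

Now suppose that $N=0$. Since $\Lambda$ has finite index in $W$, there is a basis
vector $\lambda$ of $\Lambda$ for which $f(r)=\varphi(r\lambda)$ is unbounded. We
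have $f(r)/r \to 0$, so for $0<\varepsilon<1$ there is a largest integer
$r_\varepsilon \geq 0$ maximising $f(r)-\varepsilon r$. As $\varepsilon \to 0$,
both $f(r_\varepsilon)$ and $r_\varepsilon$ tend to infinity. Take $\varepsilon$
small enough that $r_\varepsilon \geq n$, and put
$$x_i = c+i\lambda, \qquad y_i = c+(r_\varepsilon+i)\lambda
\qquad (1 \leq i \leq n)$$
in some apartment. Then
$$d(x_i,y_j) = f(r_\varepsilon+j-i) \leq f(r_\varepsilon)+\varepsilon(j-i),$$
with equality if $j=i$ and strict inequality if $j>i$.

The involution exchanging each $x_i$ with $y_i$ has sum $2nf(r_\varepsilon)$. By
the displayed inequality, any other permutation exchanging the set of $x_i$ with
the set of $y_i$ has a smaller sum. Each remaining permutation contributes a term
$d(x_i,x_j)$ or $d(y_i,y_j)$, which is at most $nf(1)$. For small $\varepsilon$,
its sum is therefore at most
$$(2n-1)(f(r_\varepsilon)+n)+nf(1) < 2nf(r_\varepsilon).$$
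Thus we again have a dominant matching. In both cases the result follows from
Corollary~\ref{cor_matching}.
\end{proof}

\section{Surgery on vertex links}

Ronan \cite{Ronan86} showed that a building with no spherical residues of rank
three can be constructed outwards from a chamber, with a free choice each time a
residue of rank two is completed. Barr\'e and Pichot \cite{BP} used this kind of
freedom to prescribe local structure in buildings of type $\widetilde A_2$. We
need a version in which a given star-shaped set of chambers is retained, and we
include its proof.

Let $\Delta_0$ be a building in which every panel has $q+1$ chambers, where
$2 \leq q < \infty$. Let $Y$ be a non-empty set of chambers which is star-shaped
about $c$. For a vertex $v$, write $R_v$ for its link, and $g_v$ for the edge of
$R_v$ which is closest to $c$ in the gallery distance. Let $Y_v$ be the subgraph
of $R_v$ formed by the chambers of $Y$. By the gate property, if $Y_v$ is
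non-empty then it contains $g_v$ and is star-shaped about $g_v$. In particular,
it is connected.

\begin{theorem}\label{thm_surgery}
Let $Z$ be a set of vertices of $Y$. Suppose that for each $z \in Z$ no edge of
$Y_z$ is opposite $g_z$, and that we are given a type-preserving embedding of
graphs $\theta_z : Y_z \to R_z$. Then there are a building $\Delta$ and a
type-preserving simplicial map $\iota : Y \to \Delta$, injective on chambers,
such that
\begin{itemize}
\item[(i)] each link of $\Delta$ is isomorphic to a link of $\Delta_0$; and
\item[(ii)] for each $z \in Z$, there is an isomorphism from $R_z$ to the link
of $\iota(z)$ which takes $\theta_z(y)$ to $\iota(y)$ for every edge $y$ of
$Y_z$.
\end{itemize}
\end{theorem}

\begin{proof}
We construct chamber systems $C_0 \subset C_1 \subset \cdots$ over $S$, together
with a map $\rho$ from $C_n$ to the elements of $W$ of length at most $n$. We
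maintain the following condition.
\begin{quote}
$(*)$ For each $s$-panel of $C_n$ there is $w \in W$ with $\ell(ws)>\ell(w)$ such
that the panel consists of one chamber with $\rho=w$ and, if $\ell(ws) \leq n$,
of $q$ chambers with $\rho=ws$.
\end{quote}
We call the first chamber the \emph{lower $s$-neighbour} of the others. At the
same time we define $\iota$ on the chambers $y \in Y$ at gallery distance at most
$n$ from $c$. It will be injective, preserve $s$-adjacency for every $s$, and
satisfy $\rho(\iota(y))=\delta(c,y)$.

Let $C_0$ consist of a single chamber $\iota(c)$, with $\rho(\iota(c))=1$. To pass
from $C_{n-1}$ to $C_n$, consider in turn each $w \in W$ of length $n$. Since $W$
is infinite, either one or two generators $s$ satisfy $\ell(ws)<\ell(w)$.

Suppose that there is just one. For every chamber $x$ with $\rho(x)=ws$, add $q$
new chambers with $\rho=w$ to the $s$-panel of $x$. Their other panels are
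singletons for the moment. If $x=\iota(y)$, map the other chambers of $Y$ in the
$s$-panel of $y$ injectively to these new chambers.

Suppose instead that there are two, $s$ and $t$, and let $m$ be the order of $st$.
Then $w$ is the longest element of a coset $u\langle s,t\rangle$, where $u$ is the
shortest. By $(*)$, each chamber of $C_{n-1}$ with
$\rho \in u\langle s,t\rangle \smallsetminus \{u\}$ has exactly one lower
neighbour of type $s$ or $t$. Hence each $\{s,t\}$-residue over this coset
contains exactly one chamber $g$ with $\rho(g)=u$. Regarded as a graph whose edges
are chambers, this residue is a tree $T_g$. It is rooted at the edge $g$, extends
to depth $m-1$ on both sides, and has valency $q+1$ except at its leaves.

Let $P$ be a link of $\Delta_0$ of type $\{s,t\}$, and let $e$ be an edge of $P$.
The edges of $P$ which are not opposite $e$ form a rooted tree $P^-$ of exactly
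the same shape as $T_g$. We identify $T_g$ with $P^-$, preserving types, and add
the edges of $P$ opposite $e$ as new chambers with $\rho=w$. Their $s$- and
$t$-adjacencies are those of $P$, and their third panels are singletons for the
moment. Each leaf of $P^-$ lies on $q$ new edges, so $(*)$ is preserved.

If $g$ is not in the image of $\iota$, these choices may be made arbitrarily.
Otherwise $g=\iota(g_v)$ for a unique vertex $v$ with link of type $\{s,t\}$. Let
$\theta$ be $\theta_v$ if $v \in Z$, and the inclusion of $Y_v$ in $R_v$ if not.
Take $P=R_v$ and $e=\theta(g_v)$. The edges of $Y_v$ not opposite $g_v$ form a
rooted tree, which is embedded in $T_g$ by $\iota$ and in $P^-$ by $\theta$. Since
$T_g$ and $P^-$ are regular and have the same depth, we can choose their
identification so that these embeddings agree. If $Y_v$ has edges opposite $g_v$,
then $v \notin Z$, and we send each of them to the corresponding new edge of $P$.

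In both cases, $\iota$ remains injective and preserves the relation of being a
lower $s$-neighbour. Two $s$-adjacent chambers of $Y$ either are in this relation
or have a common lower $s$-neighbour, which lies in $Y$. Thus $\iota$ preserves
$s$-adjacency, and the induction is complete.

Let $\Delta$ be the union of the $C_n$. It is connected, since every chamber is
joined to $\iota(c)$ by a descending gallery. Every residue of rank two is one of
the polygons $P$ above. We claim that $\Delta$ is simply $2$-connected. In a
closed gallery based at $\iota(c)$, we may assume that every step changes
$\ell \circ \rho$ by one, by inserting lower neighbours where necessary. Let $x$
be a term at which $\ell \circ \rho$ is maximal and positive. The terms before and
after $x$ are lower neighbours of $x$, of types $s$ and $t$ say. If $s=t$, they
coincide and we can cancel two steps. If $s \neq t$, then $x$ is opposite the root
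$g$ in its $\{s,t\}$-residue. We can replace the passage through $x$ by a passage
through $g$ in this residue, using only chambers lower than $x$. Repeating this
process contracts the gallery.

By Theorem~\ref{thm_local}, $\Delta$ is a building. Since each $Y_v$ is connected,
$\iota$ extends to a simplicial map. Properties (i) and (ii) hold by construction.
\end{proof}

\section{Two projective planes at infinity}

Let $K=\mathbb{F}_3((\varpi))$ and $\mathcal{O}=\mathbb{F}_3[[\varpi]]$. From now
on, $\Delta_0$ denotes the Bruhat--Tits building of the split group $G_2(K)$. We
recall some standard facts \cite{Tits79}. Every panel of $\Delta_0$ has four
chambers. We may identify $\Sigma$ with the apartment of a maximal torus $T$ split
over $\mathbb{F}_3$, in such a way that $G_2(\mathcal{O})$ fixes $o$. The kernel
of reduction modulo $\varpi$ then fixes every chamber containing $o$. Each
non-trivial cocharacter of $T$ determines a point of $\partial\Sigma$, which is
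fixed by the associated parabolic subgroup.

The long root groups of $G_2$ generate the image of a homomorphism
$\psi_1 : \SL_3 \to G_2$. In characteristic $3$, the special isogeny of $G_2$
exchanges long and short root groups \cite[\S\S10--11]{Steinberg}. Composing it
with $\psi_1$ gives a homomorphism $\psi_2 : \SL_3 \to G_2$ which maps the root
groups of $\SL_3$ onto the short root groups. Both homomorphisms are defined over
$\mathbb{F}_3$ and map the diagonal torus onto $T$.

Fix $j \in \{1,2\}$, and let $e_1,e_2,e_3$ be the coordinate points of the
projective plane over $K$. The stabiliser of $e_i$ in $\SL_3$ is the parabolic
subgroup of the cocharacter with weight $2$ in position $i$ and weight $-1$
elsewhere. Let $u_i^j \in \Sigma$ be a vector in the direction determined by the
image of this cocharacter under $\psi_j$. The three directions are at mutual angle
$2\pi/3$. They are orthogonal to long roots if $j=1$, and to short roots if $j=2$.
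Thus they all have the same class, which we call class $j$, and the two classes so
obtained are different. We scale the $u_i^j$ so that they lie in $\Lambda$ and
have equal lengths for each $j$.

The following configuration is a form of the familiar subhexagon of the split
Cayley hexagon obtained by doubling a projective plane \cite{VM}.

\begin{lemma}\label{lem_planes}
Give each edge of the incidence graph of the projective plane over $K$ length
$\pi/3$. For $j=1,2$ there is an isometric embedding of this graph in
$\partial\Delta_0$, equivariant with respect to $\psi_j$, which takes $e_i$ to the
direction of $u_i^j$. Its image $\Pi_j$ is compact, and
$\Pi_1 \cap \Pi_2 = \partial\Sigma$.
\end{lemma}

\begin{proof}
The stabiliser of $e_i$ fixes the direction of $u_i^j$, and the stabiliser of the
line through the other two coordinate points fixes the direction of $-u_i^j$. The
stabiliser of a flag of the coordinate triangle therefore fixes the corresponding
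arc of length $\pi/3$ in $\partial\Sigma$. This defines an equivariant map which
takes the coordinate triangle isometrically onto $\partial\Sigma$. Any two flags
lie in a translate of that triangle, so the map is an isometric embedding. Its
image is compact, since the compact group $\SL_3(\mathcal{O})$ acts transitively
on flags and continuously on $\partial\Delta_0$.

Suppose that $\xi$ lies in $\Pi_1 \cap \Pi_2$ but not in $\partial\Sigma$. There is
a point of $\partial\Sigma$ at distance less than $\pi$ from $\xi$. The geodesic
from $\xi$ to this point is unique, so it lies in both $\Pi_1$ and $\Pi_2$. The
point at which it first meets $\partial\Sigma$ has valency at least three in both
graphs. This is impossible, because such points of $\Pi_j$ have class $j$.
\end{proof}

For each non-zero integer $a$, put
$$p_a = [1 : \varpi^{2a} : \varpi^a].$$
These are distinct points of the conic $x_1x_2=x_3^2$. They tend to $e_1$ as
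$a \to +\infty$ and to $e_2$ as $a \to -\infty$. For $a \neq b$, let $L_{a,b}$ be
the line through $p_a$ and $p_b$. We write $p_a^j$ and $L_{a,b}^j$ for the
corresponding vertices of $\Pi_j$. Let $\gamma_{a,b}^j$ be the path from $p_a^j$
through $L_{a,b}^j$ to $p_b^j$. It consists of four edges of $\partial\Delta_0$.

\begin{lemma}\label{lem_isolated}
Let $j \in \{1,2\}$ and $n \geq 1$. Then $L_{n,-n}^j$ does not lie in the closure
of the set
$$F_n^j = \Pi_{3-j} \cup \bigcup_{\{a,b\} \neq \{n,-n\}} \gamma_{a,b}^j.$$
\end{lemma}

\begin{proof}
A line meets the conic in at most two points, so $L_{n,-n}$ contains neither $e_1$
nor $e_2$, and differs from all the other lines $L_{a,b}$. In particular, it is
not a side of the coordinate triangle. By Lemma~\ref{lem_planes}, $L_{n,-n}^j$
lies outside the compact set $\Pi_{3-j}$.

Any limit of a sequence of distinct lines $L_{a,b}$ contains $e_1$ or $e_2$.
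Consider the closure, in the compact space of flags, of the set of flags
$(p_a,L_{a,b})$ with $\{a,b\} \neq \{n,-n\}$. We have shown that it contains no
flag whose line is $L_{n,-n}$. The edges of $\Pi_j$ corresponding to this closure
form a compact set, which avoids $L_{n,-n}^j$ and contains all the paths in the
union.
\end{proof}

Finally, for $n \geq 1$ let
$$h_n = \begin{pmatrix}
1 & \varpi^{2n} & 0 \\
\varpi^{2n} & 1 & 0 \\
\varpi^n & \varpi^n & (1-\varpi^{4n})^{-1}
\end{pmatrix} \in \SL_3(\mathcal{O}).$$
This matrix takes $e_1$ to $p_n$ and $e_2$ to $p_{-n}$. It reduces to the identity
modulo $\varpi$, so $\psi_j(h_n)$ fixes every chamber containing $o$.

\section{The combinatorial dimension of a building of type $\Gt$}

We are now ready to construct the counterexample. We shall retain the sectors of
$\Delta_0$ over the paths $\gamma_{a,b}^j$ with $b \neq -a$. Over each of the
remaining paths we retain only two half-strips, and we straighten the corner at
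which their inner sides meet.

\begin{theorem}\label{thm_families}
There is a building $\Delta$ of type $\Gt$, each of whose links is isomorphic to a
link of $\Delta_0$, such that $\partial\Delta$ contains an antipodal family of
each class.
\end{theorem}

\begin{proof}
Fix a chamber $c$ of $\Sigma$ containing $o$. For each $j$, the three cones spanned
by pairs of the vectors $u_i^j$ cover $\Sigma$ and are bounded by walls. By
composing $\psi_j$ with conjugation by a signed permutation matrix, we may assume
that $c$ lies in the cone spanned by $u_1^j$ and $u_2^j$. We define a set $Y$ as
the union of pieces of two kinds.

For each $j$, each pair $a,b$ with $b \neq \pm a$, and each edge $e$ of
$\gamma_{a,b}^j$, let $Q_e$ be the convex hull of $c$ and the sector with apex $o$
and boundary $e$. Some apartment contains $c$ and a subsector of this sector.
Since it contains $o$, it contains the whole sector, and hence $Q_e$. Inside that
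apartment, $Q_e$ lies in any translate of the sector which contains all the
chambers at $o$. There is therefore a constant $D$, independent of $e$, such that
$Q_e$ lies in the $D$-neighbourhood of its sector. The sets $Q_e$ are the pieces
of the first kind.

For each $j$ and each $n \geq 1$, choose a positive integer $r=r(j,n)$ and put
\begin{align*}
B_n^j &= \psi_j(h_n)\,\{\alpha u_1^j+\beta u_2^j :
\alpha,\beta \geq 0, \ \min(\alpha,\beta) \leq r\},\\
z_n^j &= \psi_j(h_n)\bigl(r(u_1^j+u_2^j)\bigr).
\end{align*}
The sets $B_n^j$ are the pieces of the second kind. Each is a union of two convex
half-strips bounded by walls, and both half-strips contain $c$ if $r$ is large.
Moreover, $B_n^j$ lies in the union of the rays from $o$ to $\gamma_{n,-n}^j$.

The vertex $z_n^j$ has angle $\pi/6$ and lies on the ray from $o$ to $L_{n,-n}^j$.
Exactly eight chambers of $B_n^j$ contain it. They form a path in its link, which
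joins the directions towards $p_n^j$ and $p_{-n}^j$ and has the direction towards
$o$ as its midpoint. If $r$ is large, the chamber at $z_n^j$ closest to $c$ is one
of the two middle edges of this path. No edge of the path is then opposite that
chamber.

We claim that, for large $r$, the vertex $z_n^j$ lies in no other piece, whatever
the other integers $r(j',n')$ may be. Indeed, every other piece lies within
distance $D$ of the union of the rays from $o$ to $F_n^j$. Suppose that points
arbitrarily far along the ray from $o$ to $L_{n,-n}^j$ were within distance $D$ of
such rays. By convexity of the CAT(0) metric, the endpoints of those rays would
accumulate at $L_{n,-n}^j$, contradicting Lemma~\ref{lem_isolated}. This proves the
claim. We fix each $r(j,n)$ large enough for all the preceding requirements.

The set $Y$ is a union of convex sets containing $c$, and so is star-shaped about
$c$. Let $Z$ be the set of vertices $z_n^j$. For $z \in Z$, the graph $Y_z$ is a
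path of length $8$ with no edge opposite $g_z$. By Lemma~\ref{lem_eight}, there is
a type-preserving embedding $\theta_z : Y_z \to R_z$ which sends the ends of this
path to opposite vertices. Let $\Delta$ and $\iota$ be given by
Theorem~\ref{thm_surgery}.

By Lemma~\ref{lem_convex}, $\iota$ maps each $Q_e$, and each of the half-strips,
isometrically into an apartment, preserving types. Hence it takes the ray from $o$
to $p_a^j$ to a ray, whose endpoint $\xi_a^j$ is a vertex of $\partial\Delta$ of
class $j$. If $b \neq \pm a$, the four sectors over $\gamma_{a,b}^j$ are mapped to
sectors of $\Delta$, and consecutive ones share a boundary ray. Therefore
$$\angle(\xi_a^j,\xi_b^j) \leq 4 \cdot \pi/6 = 2\pi/3.$$

It remains to consider the pairs $n,-n$. The ray from $z_n^j$ to $p_n^j$ lies on
the side of one half-strip of $B_n^j$, and is parallel there to the ray from $o$
to $p_n^j$. Its image is thus a ray from $\iota(z_n^j)$ to $\xi_n^j$. In the same
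way, the other half-strip gives a ray from $\iota(z_n^j)$ to $\xi_{-n}^j$. By
Theorem~\ref{thm_surgery}(ii), these two rays determine opposite vertices of the
link of $\iota(z_n^j)$. Their union is a local geodesic, and hence a geodesic
line. It follows that $\angle(\xi_n^j,\xi_{-n}^j)=\pi$, so $(\xi_a^j)_a$ is an
antipodal family of class $j$.
\end{proof}

Theorems~\ref{thm_reduction} and~\ref{thm_families} together give our main result.

\begin{theorem}\label{thm_main}
There is a locally finite building $\Delta$ of type $\Gt$, with four chambers on
each panel, on which every unbounded Weyl metric has infinite combinatorial
dimension. In particular, the chamber graph, the $1$-skeleton and every other Weyl
graph of $\Delta$ have infinite combinatorial dimension.
\end{theorem}

Comparing this with Theorem~\ref{thm_positive}, we obtain the exact range of
validity of the conjecture for thick, locally finite buildings of irreducible
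affine type, when the Weyl metric may be chosen freely.

\begin{corollary}
For an irreducible affine Coxeter type, the following are equivalent:
\begin{itemize}
\item[(i)] every thick, locally finite building of this type has an unbounded Weyl
metric of finite combinatorial dimension;
\item[(ii)] the type is not $\Gt$.
\end{itemize}
\end{corollary}

Theorem~\ref{thm_positive} applies to $\Delta_0$, which has the same links as
$\Delta$. Thus in type $\Gt$ the existence of such a metric is not determined by
the links.

For applications to group actions, one might hope to use metrics which are
invariant under automorphisms but are not Weyl metrics. We finish by showing that
this cannot succeed for all buildings. The method is the free completion of
generalised polygons due to Tits \cite{Tits77}; a related construction of
non-discrete affine buildings was given by Berenstein and Kapovich \cite{BK}.

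Consider a complex formed from countably many copies of the fundamental triangle,
glued along faces by type-preserving isometries. We call it \emph{admissible} if it
is simply connected, and the link of each vertex of angle $\pi/m$ is connected and
has girth at least $2m$. An admissible complex is CAT(0), by the link condition
\cite[Chapter II.5]{BH}, and hence is simplicial.

\begin{lemma}\label{lem_completion}
Every admissible complex $X$ embeds in a countable thick building, in such a way
that every group action on $X$ by automorphisms extends to the building.
\end{lemma}

\begin{proof}
Form a complex $X^+$ as follows. Attach a new triangle along each edge of $X$. In
addition, for each vertex $v$ of angle $\pi/m$ and each unordered pair of vertices
at distance $m+1$ in its link, attach a fan of $m-1$ new triangles centred at $v$
along the two corresponding edges. Each attachment is of a disc along an arc, so
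$X^+$ is simply connected.

The new vertices have paths as their links. The link of an old vertex of angle
$\pi/m$ gains pendant edges, together with paths of length $m-1$ between vertices
which were at distance $m+1$. We check that a cycle in this link has length at
least $2m$. If it uses just one new path, its length is at least $(m-1)+(m+1)$. If
it uses exactly two, their pairs of ends differ, so its length exceeds $2m-2$ and
is even. If it uses at least three and $m \geq 3$, its length is at least
$3(m-1) \geq 2m$. For $m=2$, it is enough to observe that the link is bipartite and
has no multiple edges. Thus $X^+$ is admissible.

In the union of $X \subset X^+ \subset X^{++} \subset \cdots$, each link is
connected and has no two vertices at distance $m+1$. It also has girth at least
$2m$ and infinite valencies, so it is a thick generalised $m$-gon. The union is a
building by Theorem~\ref{thm_local}. The construction involves no choices, so group
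actions extend.
\end{proof}

Recall that a group acts \emph{Weyl-transitively} if, for each $w \in W$, it is
transitive on the ordered pairs of chambers at Weyl distance $w$.

\begin{theorem}\label{thm_transitive}
There is a countable thick building $\widehat\Delta$ of type $\Gt$ with a
Weyl-transitive action of a countable group $G$, such that every $G$-equivariant
map from the chambers of $\widehat\Delta$ to a metric space of finite combinatorial
dimension, on which $G$ acts by isometries, has bounded image.
\end{theorem}

\begin{proof}
Suppose that a countable group $H$ acts on a countable building $X$, and that
$\delta(x,y)=\delta(x',y')$ for some chambers of $X$. Choose apartments $A$ and
$A'$ containing these two pairs, and a type-preserving isomorphism $f : A \to A'$
taking $(x,y)$ to $(x',y')$. Let $H'$ be the free product of $H$ with an infinite
cyclic group $\langle\tau\rangle$. Let $X'$ be the quotient of $H' \times X$ by the
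relations
$$(gh,p) \sim (g,hp) \quad (h \in H,\ p \in X), \qquad
(g\tau,p) \sim (g,f(p)) \quad (p \in A).$$
This consists of copies of $X$, glued along apartments according to the
Bass--Serre tree of $H'$, viewed as an HNN extension of $H$ over the trivial group.
Apartments are complete and convex, so the union over each finite subtree is CAT(0)
and contains its copies of $X$ as subcomplexes \cite[Theorem II.11.1]{BH}. Its
links are connected, and it follows that $X'$ is admissible. The action of $H'$ on
$X'$ extends that of $H$ on $X$, and $\tau$ takes $(x,y)$ to $(x',y')$. By
Lemma~\ref{lem_completion}, this action extends in turn to a countable thick
building containing $X'$.

Start with the building $\Delta$ of Theorem~\ref{thm_main} and the trivial group,
and repeat this step countably many times. By Lemma~\ref{lem_convex}, all the
inclusions preserve Weyl distance. We may arrange that any two pairs of chambers at
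the same Weyl distance, appearing at any stage, are treated at some later stage.
The union $\widehat\Delta$ of the buildings is a building by
Theorem~\ref{thm_local}, and the union $G$ of the groups acts on it
Weyl-transitively.

An equivariant map as in the statement pulls back the metric of its target to a
$G$-invariant pseudometric on the chambers of $\widehat\Delta$. By
Weyl-transitivity, this is a Weyl metric $\varphi \circ \delta$. Its restriction to
$\Delta$ has finite combinatorial dimension, and so is bounded by
Theorem~\ref{thm_main}. Every element of $W$ occurs as a Weyl distance in $\Delta$.
Hence $\varphi$ is bounded, and so is the image of the map.
\end{proof}

\end{document}
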